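\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\SNR}{{\rm SNR}}
\newcommand{\dd}{{\rm d}}
\newcommand{\CN}{\mathcal{CN}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Shannon Capacity of Dense Random Wireless Networks with Multiple Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Shannon capacity, over all coding schemes, of a Poisson network of interfering Rayleigh fading links in which every node knows the channel state. The links have density $\lambda$, $M$ transmit antennas and $N=\rho M$ receive antennas, and the path loss exponent is $\alpha>2$. The main finding is that the capacity per transmit antenna is the interference-free capacity minus $\ln\ln\Lambda+1+o(1)$ nats as $\Lambda=\min\{\rho,\lambda^{\alpha/2}\rho^{1-\alpha/2}\}$ grows. When $\rho$ scales like $\lambda^{\beta}$, the price of interference is therefore doubly logarithmic for $0<\beta<\frac{\alpha}{\alpha-2}$, and it vanishes above this range. For fixed arrays and constant-gain direct links, the capacity in the limit of infinite density is determined within $0.08$ bit per transmit antenna at every signal-to-noise ratio (SNR), and exactly outside a bounded SNR interval. The rates are attained by ergodic interference alignment. The matching converses rest on the many weak interferers that surround each receiver.
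\end{abstract}

\section{Introduction}

When many device pairs share a band, the rate of each pair is limited by the interference of all the others. Receive antennas and channel state information (CSI) are the two main resources against this interference. A basic question is how much spectral efficiency they can deliver as the network becomes dense.

Stochastic geometry answers this question for particular receivers. Jindal, Andrews, and Weber \cite{JAW} showed that partial zero-forcing supports a link density $\lambda$ proportional to the number $N$ of receive antennas. Lee, Baccelli, and Heath \cite{LBH} took $N=c\lambda^\beta$ and computed the ergodic rate per link in the absence of noise. It is $\Theta(\log(1+\lambda^{\beta-\alpha/2}))$ with maximum ratio combining, and $\Theta(\log(1+\lambda^{\frac{\alpha}{2}(\beta-1)}))$ when the nearest interferers are known and cancelled. Multiple transmit antennas were treated in \cite{LLB}. These laws improve as more CSI is used. They do not say where the improvement ends, because they do not constrain other coding schemes.

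Information theory shows that CSI at the transmitters can help considerably. Interference alignment gives each single-antenna user half a degree of freedom \cite{CJ}, and gives $N/(N+1)$ with $N$ receive antennas \cite{GJ}. Ergodic interference alignment \cite{NGJV} attains half the interference-free rate at every signal-to-noise ratio (SNR), and its multi-antenna version \cite{LSY} attains the degrees of freedom of \cite{GJ}. At finite SNR, Jafar \cite{Jafar} proved that large single-antenna phase-fading networks have capacity $\frac12\log(1+2\SNR)$ per user. Johnson, Aldridge, and Piechocki \cite{JAP} extended this to randomly placed nodes. Both proofs pair the users into two-user bottlenecks. That argument can fail when the channel magnitudes fade \cite{Jafar}. It also says little about a receiver with many antennas, which removes any one interferer almost for free.

In this paper, we determine the capacity of the network of \cite{LBH} with global CSI. We allow $M$ antennas at each transmitter and put $\rho=N/M$. Let $\bar C$ be the capacity in nats per transmit antenna, and let $s_k$ be the SNR per stream of link $k$, array gain included. The contributions are the following.

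\begin{itemize}
\item For growing arrays we prove that
\begin{align}
\bar C=\E[\ln s_k]-\ln\ln\Lambda-1+o(1),\qquad \Lambda=\min\left\{\rho,\ \lambda^{\frac\alpha2}\rho^{1-\frac\alpha2}\right\},\label{eq:main}
\end{align}
uniformly in $(\lambda,M,N)$ as $\Lambda\to\infty$. Up to $o(1)$, the first term is the capacity of an isolated link. For $\rho=\Theta(\lambda^\beta)$, this yields the critical exponent $\beta^\star=\frac{\alpha}{\alpha-2}$. The loss due to interference diverges for $0<\beta<\beta^\star$ and vanishes for $\beta>\beta^\star$.

\item For fixed arrays with integer $\rho$, and direct links of constant gain with $s_k=s$, we prove that as $\lambda\to\infty$ the capacity is within $0.08$ bit of
\begin{align}
\max_{m\in\{1,\ldots,\rho\}}\ \frac{m}{m+1}\ln\left(1+\frac{m+1}{m^2}s\right).\nonumber
\end{align}
It equals this value if $\rho=1$, if $s\le7.9$, or if $s\ge\rho e^{\rho+2}$. For fading direct links, the gap widens by an explicit amount that does not depend on the SNR.
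\end{itemize}

The achievability proofs use the slot matching of \cite{NGJV,LSY}. The cross channels repeat while the direct channels change, as in \cite{Blind}, and we optimize the number of matched slots and the power allocation. The main novelty lies in the converses. The first combines the I-MMSE relation \cite{GSV} and Stam's inequality \cite{Stam} with a data processing argument of the kind used in \cite{Zamir}. It applies them to rings of interferers at all distance scales, after which every code-dependent term cancels. The second shows that many weak interferers with arbitrary codebooks act as Gaussian noise once a small amount of information per user is revealed. It uses a decomposition in the spirit of \cite{Eldan} and a recent inequality of Bo{\l}botowski and Bouchitt\'e \cite{BB}. Transport distances were used earlier for interference converses in \cite{PW}. Since the converses allow global CSI, they also bound every form of scheduling, power control, and interference cancellation with less CSI.

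Section \ref{sec:model} describes the model. Section \ref{sec:grow} treats growing arrays, and Section \ref{sec:fixed} treats fixed arrays. Section \ref{sec:concl} concludes.

\section{Model}\label{sec:model}

\subsection{Network Model}
The transmitters form a homogeneous Poisson point process (PPP) of density $\lambda$ in the plane. As in \cite{LBH}, each receiver is placed independently and uniformly in the annulus with radii $1$ and $R_{\rm d}$ around its transmitter. The network consists of the links whose transmitters lie in a square $\mathcal A$. The distance from transmitter $j$ to receiver $k$ is $d_{kj}$. Each transmitter has $M$ antennas, and each receiver has $N=\rho M$ antennas, where $\rho\geq1$.

\subsection{Signal Model}
In slot $t$, receiver $k$ observes
\begin{align}
y_k(t)=\sum_j\sqrt{g_{kj}}\,H_{kj}(t)x_j(t)+z_k(t),\qquad g_{kj}=\frac{\SNR}{M}d_{kj}^{-\alpha},
\end{align}
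with $\alpha>2$. The entries of $H_{kj}(t)\in\mathbb C^{N\times M}$ and $z_k(t)\in\mathbb C^N$ are independent $\CN(0,1)$ variables, over links and over slots. Over a block of $n$ slots, the power constraint is $\E\sum_t\|x_k(t)\|^2\le Mn$, averaged over messages and fading. We put
\begin{align}
s_k=Ng_{kk}=\rho\,\SNR\,d_{kk}^{-\alpha}.
\end{align}

\subsection{Sum Spectral Efficiency}
The links carry independent messages. A codeword may be any function of its own message, the node positions, and all fading matrices of the block. The receivers also know the positions and the fading. Given the positions, let $C(\mathcal A)$ be the supremum of the sum rates achievable with vanishing error probability. The capacity per unit area and the capacity per transmit antenna are
\begin{align}
C_\Sigma=\limsup_{|\mathcal A|\to\infty}\frac{\E[C(\mathcal A)]}{|\mathcal A|},\qquad \bar C=\frac{C_\Sigma}{\lambda M}.
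\end{align}
Our lower bounds hold for every $\mathcal A$ and need only causal CSI.

For a quantity $f_k$ attached to link $k$, we write $\langle f_k\rangle=\limsup_{|\mathcal A|\to\infty}\E[\sum_kf_k]/(\lambda|\mathcal A|)$ for its network average. The operator, Frobenius, and trace norms are $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_1$. Unless stated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $\alpha$, $\SNR$, and $R_{\rm d}$.

\section{Growing Receive Arrays}\label{sec:grow}
We first give bounds that hold for finite parameters. We then show that they meet.

\subsection{Analytical Characterization}
The lower bounds use the matching principle of \cite{NGJV} in the following form. The state $\mathsf H(t)$ is the collection of all fading matrices in slot $t$.

\begin{lemma}\label{lem:match}
Fix the positions. Let $\mathsf H^{(1)},\ldots,\mathsf H^{(m)}$ have any joint law whose marginals all equal the law of $\mathsf H(t)$. Let $Q$ be an $m\times m$ covariance matrix with diagonal entries at most one. Send independent inputs $x_k\sim\CN(0,Q\otimes\Id_M)$ over $m$ slots with these states, and call the outputs $y_k$. Then the rates $\frac1mI(x_k;y_k\mid\mathsf H^{(1)},\ldots,\mathsf H^{(m)})$ are simultaneously achievable with causal CSI.
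\end{lemma}
\begin{proof}See Appendix \ref{app:match}.\end{proof}

\begin{theorem}\label{th:lower}
For integers $m\ge1$ and $q>\alpha$ with $m+q<\rho$, and for $0<p\le1$,
\begin{align}
\bar C\ge\E[\ln s_k]+\ln\left(1-\frac{m+q}{\rho}\right)-\ln m+\frac{\ln p}{m}-\ln\left(1+Cp\lambda^{\frac\alpha2}q^{1-\frac\alpha2}\right).\label{eq:low1}
\end{align}
For integers $2\le m<\rho$,
\begin{align}
\bar C\ge\left(1-\frac1m\right)\left[\E[\ln s_k]+\ln\left(1-\frac m\rho\right)-\ln m\right].\label{eq:low2}
\end{align}
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

In this scheme, each receiver adds $m$ slots that have the same cross channels. Each transmitter reduces its power by the factor $p$ in the one direction out of $m$ that causes interference in this sum. The receiver also nulls its $q$ nearest interferers.

For the converse, we stack the $n$ slots and put $D=Mn$. Then $y_k=\sum_jG_{kj}x_j+z_k$, where $x_j\in\mathbb C^D$ and $G_{kj}$ is block diagonal with blocks $\sqrt{g_{kj}}H_{kj}(t)$. Let $U_k$ be a block diagonal isometry whose $N\times M$ block $U_k(t)$ is a function of $H_{kk}(t)$ and has a range containing that of $H_{kk}(t)$.

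We select a ring of interferers whose total gain is slightly below a given level. For $\gamma>0$ and $0<\epsilon<\frac14$, define $r$ and $\mathcal B_k$ by
\begin{align}
\lambda\,\SNR\int_{r\le\|y\|\le2r}\|y\|^{-\alpha}\dd y=(1-2\epsilon)\gamma,\qquad\mathcal B_k=\{j\ne k:r\le d_{kj}\le2r\}.
\end{align}
The mean number of points of the PPP in such a ring is
\begin{align}
\mu=3\pi\lambda r^2\ge c\,\lambda^{\frac{\alpha}{\alpha-2}}\gamma^{-\frac2{\alpha-2}}=c\rho\left(\frac{\lambda^{\alpha/2}\rho^{1-\alpha/2}}{\gamma}\right)^{\frac2{\alpha-2}}.\label{eq:mu}
\end{align}
Define the block diagonal matrices
\begin{align}
A_k=\sum_{j\in\mathcal B_k}G_{kj}G_{kj}^*,\quad
\Omega_j=\sum_{k:j\in\mathcal B_k}G_{kj}^*U_kU_k^*G_{kj},\quad
\Omega_j'=\frac1\rho\sum_{k:j\in\mathcal B_k}G_{kj}^*G_{kj}.
\end{align}
Call slot $t$ \emph{bad} for $k$ if $\|A_k(t)\|>(1-\epsilon)\gamma$. Let $\Xi_k$ have the block $A_k(t)/((1-\epsilon)\gamma)$ in bad slots and zero elsewhere, so that
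\begin{align}
A_k\preceq(1-\epsilon)\gamma(\Id+\Xi_k).\label{eq:dom}
\end{align}
The fluctuations of the rings are measured by
\begin{align}
\xi_k=\frac{\tr\Xi_k}{D},\qquad\omega_j=\frac{\|\Omega_j/\gamma-\Id\|_1+\|\Omega_j'/\gamma-\Id\|_1}{D}.
\end{align}
These do not depend on the code, and their means over the fading do not depend on $n$.

\begin{lemma}\label{lem:ring}
We have $\langle\omega_j\rangle\le4\epsilon+C\mu^{-1/2}$. If $\epsilon^2\mu\ge C\rho$, then also $\langle\xi_k\rangle\le C\rho e^{-c\epsilon^2\mu}$.
\end{lemma}
\begin{proof}See Appendix \ref{app:ring}.\end{proof}

Now fix a code, the positions, and the fading. The codewords $x_j$ are then independent and finitely supported. With $w\sim\CN(0,\Id)$, let $i_j(\gamma)=I(x_j;\sqrt\gamma x_j+w)$. Let $\mathcal E_j(\gamma)$ be the minimum mean square error (MMSE) matrix of $x_j$ given $\sqrt\gamma x_j+w$. Then
\begin{align}
0\preceq\mathcal E_j(\gamma)\preceq\Id/\gamma,\qquad i_j'(\gamma)=\tr\mathcal E_j(\gamma),\label{eq:immse}
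\end{align}
where the identity is the I-MMSE relation \cite{GSV}. The next lemma charges receiver $k$ for the MMSE of its interferers.

\begin{lemma}\label{lem:one}
For all $\gamma_1>0$ and $L>0$,
\begin{align}
I(x_k;y_k)\le{}& i_k(\gamma_1)+D\left[\ln\frac{v_k}{L}+L-1+(L+1)\xi_k\right]\nonumber\\
&-L\sum_{j\in\mathcal B_k}\tr\left(\mathcal E_j(\gamma)G_{kj}^*U_kU_k^*G_{kj}\right),\label{eq:one}
\end{align}
where
\begin{align}
v_k=1+\frac{\|G_{kk}\|_F^2}{D\gamma_1}+\sum_{j\in\mathcal B_k}\frac{\|U_k^*G_{kj}\|_F^2}{D\epsilon\gamma}.
\end{align}
The same bound holds with $\mathcal B_k$ replaced by the empty set and $\xi_k$ by zero.
\end{lemma}
\begin{proof}See Appendix \ref{app:one}.\end{proof}

\subsection{Scaling Law}
By (\ref{eq:immse}), a user can have a high rate only if its MMSE is large at most levels $\gamma$. By (\ref{eq:one}), it then harms the receivers in the corresponding rings. Summed over the network, the two effects cancel.

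\begin{theorem}[Capacity with global CSI]\label{th:main}
Let $\Lambda=\min\{\rho,\lambda^{\alpha/2}\rho^{1-\alpha/2}\}$. As $\Lambda\to\infty$, uniformly in $\lambda$, $M$, and $N$,
\begin{align}
\frac{C_\Sigma}{\lambda M}=\E[\ln s_k]-\ln\ln\Lambda-1+O\left(\frac{\ln\ln\Lambda}{\ln\Lambda}\right).
\end{align}
\end{theorem}

\begin{proof}
Write $\ell=\ln\Lambda$. For the lower bound, take $m=\lceil\ell\rceil$. If $\Lambda=\rho$, then $\E[\ln s_k]=\ell+O(1)$, and (\ref{eq:low2}) gives the claim. Otherwise, use (\ref{eq:low1}) with $q=\lceil\rho/\ell\rceil$ and $p=\Lambda^{-1}\ell^{-\alpha/2}$. The claim follows because
\begin{align}
\frac{m+q}\rho=O(1/\ell),\qquad p\lambda^{\frac\alpha2}q^{1-\frac\alpha2}\le\frac1\ell,\qquad\frac{\ln p}m=-1+O\left(\frac{\ln\ell}{\ell}\right).\nonumber
\end{align}

For the upper bound, choose
\begin{align}
\epsilon=\ell^{-2},\qquad\gamma_0=\ell,\qquad\gamma_1=\Lambda\ell^{-3\alpha},\qquad L=\ln\frac{\gamma_1}{\gamma_0}=\ell-O(\ln\ell).\nonumber
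\end{align}
For every $\gamma\in[\gamma_0,\gamma_1]$, (\ref{eq:mu}) gives $\mu\ge c\rho\ell^6$. Hence $\langle\omega_k\rangle$ and $\langle\xi_k\rangle$ are $O(\ell^{-2})$ by Lemma \ref{lem:ring}.

Sum (\ref{eq:one}) over $k$. By (\ref{eq:immse}), the double sum that appears satisfies
\begin{align}
\sum_j\tr(\mathcal E_j(\gamma)\Omega_j)\ge\sum_j\left[\gamma\,i_j'(\gamma)-D\omega_j\right].\nonumber
\end{align}
Therefore, for each $\gamma$,
\begin{align}
\sum_kI(x_k;y_k)\le\sum_k\Big\{i_k(\gamma_1)-L\gamma\,i_k'(\gamma)+D\Big[\ln\frac{v_k}L+L-1+(L+1)(\xi_k+\omega_k)\Big]\Big\}.\nonumber
\end{align}
We average this inequality with the probability measure $\dd\gamma/(L\gamma)$ on $[\gamma_0,\gamma_1]$. The first two terms become
\begin{align}
i_k(\gamma_1)-\int_{\gamma_0}^{\gamma_1}i_k'(\gamma)\,\dd\gamma=i_k(\gamma_0).\nonumber
\end{align}
By the power constraint, the mean of $i_k(\gamma_0)$ over the fading is at most $D\ln(1+\gamma_0)$. Let $\E_{\mathsf H}$ denote the mean over the fading. Fano's and Jensen's inequalities now give
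\begin{align}
\frac{C(\mathcal A)}M\le\sum_k\Big\{&\ln(1+\gamma_0)+L-\ln L-1\nonumber\\
&+\int_{\gamma_0}^{\gamma_1}\big[\ln\E_{\mathsf H}v_k+(L+1)\E_{\mathsf H}(\xi_k+\omega_k)\big]\frac{\dd\gamma}{L\gamma}\Big\}.\label{eq:codefree}
\end{align}
The right side depends only on the positions.

By Campbell's theorem and $s_k\ge c\Lambda$, the mean of $v_k$ given $d_{kk}$ is at most
\begin{align}
1+\frac{s_k}{\gamma_1}+\frac1\epsilon=\frac{s_k}{\gamma_1}\left(1+O(\ell^{-2})\right).\nonumber
\end{align}
Take the network average of (\ref{eq:codefree}). The means of the integrands are bounded uniformly in $\mathcal A$ and $\gamma$, so Fatou's lemma moves the limit superior inside the integral. We obtain
\begin{align}
\bar C&\le\ln(1+\gamma_0)+L-\ln L-1+\E[\ln s_k]-\ln\gamma_1+O(1/\ell)\nonumber\\
&=\E[\ln s_k]-\ln L-1+O(1/\ell).\nonumber
\end{align}
Since $\ln L=\ln\ell+O(\ln\ell/\ell)$, the proof is complete.
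\end{proof}

We specialize to the regime of \cite{LBH}.

\begin{corollary}\label{cor:beta}
Let $\rho=\Theta(\lambda^\beta)$, $\beta^\star=\frac\alpha{\alpha-2}$, and $\chi(\beta)=\min\{\beta,\frac\alpha2-(\frac\alpha2-1)\beta\}$. As $\lambda\to\infty$,
\begin{align}
\E[\ln s_k]-\frac{C_\Sigma}{\lambda M}=\begin{cases}\ln\ln\lambda+\ln\chi(\beta)+1+o(1),&0<\beta<\beta^\star,\\ O(1),&\beta=\beta^\star,\\ o(1),&\beta>\beta^\star.\end{cases}
\end{align}
\end{corollary}
\begin{proof}
We have $\Lambda=\Theta(\lambda^{\chi(\beta)})$, so the first case is Theorem \ref{th:main}. For the other two, use (\ref{eq:low1}) with $m=p=1$ and $q=\lceil\delta\rho\rceil$, for a fixed $\delta\in(0,1)$. If $\beta>\beta^\star$, let $\delta\to0$ after $\lambda\to\infty$. Conversely, Lemma \ref{lem:one} with no interferers, $L=1$, and $\gamma_1=\sqrt{s_k}$ gives $\bar C\le2\E[\ln(1+\sqrt{s_k})]=\E[\ln s_k]+o(1)$.
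\end{proof}

{\bf Example 1:} Let $M=1$ and $\alpha=4$, so that $\chi(\beta)=\min\{\beta,2-\beta\}$. For $0<\beta<1$, the rate per link of both receivers in \cite{LBH} tends to zero. The capacity per link is $\beta\ln\lambda-\ln\ln\lambda+O(1)$, and two-slot ergodic alignment \cite{NGJV} with receive combining attains half of it. At $\beta=1$, the threshold found in \cite{LBH}, nulling begins to reduce the loss. Beyond $\beta=2$, nulling alone attains capacity.

\section{Fixed Receive Arrays}\label{sec:fixed}
We now keep $M$ and $N$ fixed, with $\rho$ an integer, and let $\lambda\to\infty$. In this section each receiver lies at a fixed distance $d\le R_{\rm d}$ from its transmitter, so that $s_k=s$. The cross links remain Rayleigh. The direct matrix may have any law that is invariant under left multiplication by unitary matrices and satisfies $\E\|H_{kk}\|_F^2=MN$. Lemmas \ref{lem:match} and \ref{lem:ring} hold with the same proofs. Let $\sigma$ be a uniformly chosen eigenvalue of $H_{kk}^*H_{kk}/N$, and put
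\begin{align}
\Delta_+=\E[\ln^+\sigma],\qquad\Delta_-=-\E[\ln\sigma]\ge0.
\end{align}
The direct link has \emph{constant gain} if $\sigma=1$. For $M=1$, this means that its direction fades while its norm does not, which is the multi-antenna form of the assumption in \cite{Jafar,JAP}.

\subsection{Gaussian Approximation of the Interference}
The block length is unlimited, so a ring may have far fewer members than there are dimensions. We need a central limit theorem that holds in this order of limits.

For $\kappa\ge1$, call a centered, finitely supported random vector $x\in\mathbb R^D$ with covariance $\Sigma$ \emph{$\kappa$-regular} if $\Sigma\preceq\kappa\Id$ and, for every random variable $o$ defined jointly with $x$,
\begin{align}
\E\left\|\E[xx^T\mid o]-\Sigma\right\|_1\le4\kappa^{3/2}\sqrt{D\,I(x;o)}.\label{eq:reg}
\end{align}

\begin{lemma}\label{lem:dec}
For every finitely supported $x\in\mathbb R^D$ and every $\kappa\geq 1$, there is a finite-valued random variable $u$ with $I(x;u)\le2\E\|x\|^2/\kappa$ such that, given each value of $u$, the vector $x-\E[x\mid u]$ is $\kappa$-regular.
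\end{lemma}
\begin{proof}See Appendix \ref{app:dec}.\end{proof}

\begin{lemma}\label{lem:clt}
Let $S=\sum_jG_jx_j$, where the $G_j$ are real matrices and the $x_j\in\mathbb R^D$ are independent and $\kappa$-regular. Let $\tilde S$ be a centered Gaussian vector with the covariance of $S$, and let $z\sim\mathcal N(0,\Id/2)$ be independent of both. Then the quadratic Wasserstein distance satisfies
\begin{align}
W_2^2(S+z,\tilde S+z)\le C\kappa^2D\sum_j\|G_j\|^3,
\end{align}
with an absolute constant $C$.
\end{lemma}
\begin{proof}See Appendix \ref{app:clt}.\end{proof}

\subsection{Limiting Capacity}
For real $m\ge1$, let
\begin{align}
f_m(s)=\frac m{m+1}\ln\left(1+\frac{m+1}{m^2}s\right),\quad
\underline F=\max_{m\in\{1,\ldots,\rho\}}f_m(s),\quad\overline F=\max_{m\in[1,\rho]}f_m(s).
\end{align}

\begin{lemma}\label{lem:scalar}
(i) There are $\nu_0,\nu_1,\nu_2\ge0$ with $\nu_0+\nu_1+\frac\rho{\rho+1}\nu_2=\overline F$ such that
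\begin{align}
\ln(1+sp\tau)\le\nu_0p+\nu_1(1+\tau)+\nu_2\qquad\text{for all }p\ge0,\ 0\le\tau\le1.\nonumber
\end{align}
(ii) We have $\overline F-\underline F\le5/96$. Moreover, $\overline F=f_1(s)$ if $s\le7.9$, and $\overline F=f_\rho(s)$ if $s\ge\rho e^{\rho+2}$.
\end{lemma}
\begin{proof}See Appendix \ref{app:scalar}.\end{proof}

\begin{theorem}[Capacity with fixed arrays]\label{th:fixed}
For every $s>0$,
\begin{align}
\underline F-\Delta_-\le\liminf_{\lambda\to\infty}\bar C\le\limsup_{\lambda\to\infty}\bar C\le\overline F+\Delta_+.
\end{align}
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $m\le\rho$ be an integer. Let $e_0,\ldots,e_m\in\mathbb R^m$ be the unit vertices of a regular simplex, so that $\sum_ie_i=0$ and $\sum_ie_ie_i^T=\frac{m+1}m\Id$. We apply Lemma \ref{lem:match} to $m+1$ slots with identical cross matrices. The direct matrices are $O(e_i\otimes R)$, where $O$ is a uniformly random $N\times mM$ isometry and $R$ is an independent copy of $(H_{kk}^*H_{kk})^{1/2}$. Each of them has the required marginal law.

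In slot $i$, a transmitter sends $(e_i^T\otimes\Id)w$, where $w\sim\CN(0,\Id_{mM})$. These inputs sum to zero. The sum of a receiver's outputs is therefore free of interference. It equals $\sqrt{g_{kk}}\frac{m+1}mO(\Id\otimes R)w$ plus white noise of variance $m+1$. The rate per antenna is
\begin{align}
\frac m{m+1}\E\ln\left(1+\frac{m+1}{m^2}s\sigma\right)\ge f_m(se^{-\Delta_-})\ge f_m(s)-\Delta_-,\nonumber
\end{align}
where the first inequality is Jensen's inequality in $\ln\sigma$.

\emph{Upper bound.} Fix $0<\epsilon<\frac14$, and use the rings of Section \ref{sec:grow} with $\gamma=\epsilon^{-3}$. Put $\kappa=\epsilon^{-1/2}$. We identify $\mathbb C$ with $\mathbb R^2$ and multiply all signals by $\sqrt2$. For the rest of this proof $D=2Mn$, the noise is $\mathcal N(0,\Id)$, and $\E\|x_k\|^2\le D$. The values of $\xi_k$ and $\omega_k$ are unchanged. Constants may now depend on $s$, $M$, and $N$.

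\emph{Step 1: reduction to covariances.} Fix the positions and the fading. Choose $u_j$ for each $x_j$ by Lemma \ref{lem:dec}, with the pairs $(x_j,u_j)$ independent. Give receiver $k$ all the $u_j$ and all codewords outside $\mathcal B_k\cup\{k\}$. With $S_k=\sum_{j\in\mathcal B_k}G_{kj}x_j$ and $u=(u_j)_j$,
\begin{align}
I(x_k;y_k)\le2\sqrt\epsilon\,\E\|x_k\|^2+I(x_k;G_{kk}x_k+S_k+z_k\mid u).\label{eq:genie}
\end{align}
Fix a value of $u$, center the inputs, and let $\Sigma_j\preceq\kappa\Id$ be their covariances. Let $K_k=\Id+\sum_{j\in\mathcal B_k}G_{kj}\Sigma_jG_{kj}^T$. Let $\mathcal D_k$ be the relative entropy of $S_k+z_k$ with respect to $\mathcal N(0,K_k)$, which is also the difference of their entropies. By the Gaussian maximum entropy bound, the mutual information at this value of $u$ is at most
\begin{align}
\tfrac12\ln\det\left(\Id+K_k^{-1}G_{kk}\Sigma_kG_{kk}^T\right)+\mathcal D_k.\label{eq:gauss}
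\end{align}

Split the noise into two independent halves. By convexity of relative entropy, $\mathcal D_k\le W_2^2(S_k+z,\tilde S_k+z)$, with $z\sim\mathcal N(0,\Id/2)$. Let $G'_{kj}$ be $G_{kj}$ with the blocks where $\|H_{kj}(t)\|>T$ set to zero. This truncation moves each of $S_k$ and $\tilde S_k$ by at most $\kappa\sum_j\|G_{kj}-G_{kj}'\|_F^2$ in mean square. Lemma \ref{lem:clt} and the triangle inequality give
\begin{align}
\frac{\mathcal D_k}D\le\delta_k:=C\sum_{j\in\mathcal B_k}\left[\frac\kappa D\|G_{kj}-G_{kj}'\|_F^2+\kappa^2T^3g_{kj}^{3/2}\right].\nonumber
\end{align}
In the ring, $g_{kj}\le2^\alpha\gamma/\mu$, and $\sum_jg_{kj}$ has mean at most $\gamma$. Hence
\begin{align}
\langle\delta_k\rangle\le C\kappa\gamma\,\E\left[\|H_{kj}\|_F^2\,1_{\{\|H_{kj}\|>T\}}\right]+C\kappa^2T^3\gamma^{3/2}\mu^{-1/2}.\nonumber
\end{align}
By (\ref{eq:mu}), $\mu\to\infty$ with $\lambda$. Taking $T=\mu^{1/12}$ shows that $\langle\delta_k\rangle\to0$.

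\emph{Step 2: signal spaces and quiet spaces.} Let $\Pi_j$ project on the eigenvectors of $\Sigma_j$ with eigenvalue above $\epsilon$. Let $P_k$ project on the eigenvectors with eigenvalue at most $\epsilon$ of
\begin{align}
V_k=\frac1\gamma\sum_{j\in\mathcal B_k}G_{kj}\Pi_jG_{kj}^T.\nonumber
\end{align}
Since $K_k\succeq\Id+\epsilon\gamma V_k$, we have $K_k^{-1}\preceq P_k+\epsilon\Id$. Also $\Sigma_k\preceq\Sigma_k\Pi_k+\epsilon\Id$. We apply $\ln\det(\Id+X+Y)\le\ln\det(\Id+X)+\tr Y$, valid for $X,Y\succeq0$, twice. The log-determinant in (\ref{eq:gauss}) is then at most $\mathcal L_k+2\sqrt\epsilon\|G_{kk}\|_F^2$, where
\begin{align}
\mathcal L_k=\ln\det(\Id+B_kB_k^T),\qquad B_k=(P_kU_k)(U_k^TG_{kk})(\Sigma_k\Pi_k)^{1/2}.\nonumber
\end{align}
Let $\tau_i\le1$, $s\sigma_{ki}$, and $p_i$ be the squared singular values of the three factors, in decreasing order. Let $r_k$ be the rank of $B_k$. By Horn's inequalities \cite[Sec.~3.3]{HJ}, the squared singular values of $B_k$ are weakly log-majorized by the products $s\sigma_{ki}p_i\tau_i$. Since $y\mapsto\ln(1+e^y)$ is increasing and convex,
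\begin{align}
\mathcal L_k\le\sum_{i\le r_k}\ln(1+s\sigma_{ki}p_i\tau_i)\le\sum_{i\le D}\ln^+\sigma_{ki}+\sum_{i\le r_k}\ln(1+sp_i\tau_i).\nonumber
\end{align}
Now $r_k\le\min\{\tr\Pi_k,\tr P_k\}$, so Lemma \ref{lem:scalar}(i) yields
\begin{align}
\mathcal L_k\le\sum_{i\le D}\ln^+\sigma_{ki}+\nu_0\tr\Sigma_k+\nu_1\left(\tr\Pi_k+\tr U_k^TP_kU_k\right)+\nu_2\frac{\rho\tr\Pi_k+\tr P_k}{\rho+1}.\label{eq:Lk}
\end{align}

\emph{Step 3: counting over the network.} By spectral calculus,
\begin{align}
P_k\preceq(1+\epsilon)\Id-V_k+(V_k-\Id)_+.\nonumber
\end{align}
By (\ref{eq:dom}), $V_k\preceq\Id+\Xi_k$, so $\tr(V_k-\Id)_+\le D\xi_k$. Exchanging the order of summation gives
\begin{align}
\sum_k\tr U_k^TV_kU_k=\frac1\gamma\sum_j\tr\Pi_j\Omega_j,\qquad
\frac1\rho\sum_k\tr V_k=\frac1\gamma\sum_j\tr\Pi_j\Omega_j'.\nonumber
\end{align}
Both expressions are at least $\sum_j(\tr\Pi_j-D\omega_j)$. With $\epsilon_k=\epsilon+\xi_k+\omega_k$, it follows that
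\begin{align}
\sum_k\left(\tr\Pi_k+\tr U_k^TP_kU_k\right)&\le D\sum_k(1+\epsilon_k),\nonumber\\
\sum_k\left(\rho\tr\Pi_k+\tr P_k\right)&\le\rho D\sum_k(1+\epsilon_k).\nonumber
\end{align}
Insert these bounds into the sum of (\ref{eq:Lk}). Average first over $u$, which turns $\tr\Sigma_k$ into at most $\E\|x_k\|^2$, and then over the fading, where $\E\|G_{kk}\|_F^2=sD$. Fano's inequality with (\ref{eq:genie}) and (\ref{eq:gauss}), divided by $Mn=D/2$, gives
\begin{align}
\bar C\le\Delta_++\overline F\,(1+\langle\epsilon_k\rangle)+2\langle\delta_k\rangle+C\sqrt\epsilon.\nonumber
\end{align}
By Lemma \ref{lem:ring}, $\limsup_{\lambda\to\infty}\langle\epsilon_k\rangle\le5\epsilon$. Letting $\lambda\to\infty$ and then $\epsilon\to0$ completes the proof.
\end{proof}

Theorem \ref{th:fixed} and Lemma \ref{lem:scalar}(ii) give the following.

\begin{corollary}\label{cor:exact}
For direct links of constant gain,
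\begin{align}
\lim_{\lambda\to\infty}\frac{C_\Sigma}{\lambda M}=\begin{cases}\frac12\ln(1+2s),&\text{if }\rho=1\text{ or }s\le7.9,\\[1mm] \frac\rho{\rho+1}\ln\left(1+\frac{\rho+1}{\rho^2}s\right),&\text{if }s\ge\rho e^{\rho+2}.\end{cases}
\end{align}
For all $s$ and $\rho$, every limit point lies in $[\underline F,\underline F+5/96]$, an interval shorter than $0.08$ bit.
\end{corollary}

{\bf Example 2:} Let $M=1$, and let ${\rm snr}=\SNR\,d^{-\alpha}$ be the SNR at one receive antenna. At low SNR, the limiting capacity per link is $\frac12\ln(1+2N\,{\rm snr})$, which keeps the full array gain. At high SNR, it is exactly
\begin{align}
\frac N{N+1}\ln\left(1+\frac{N+1}N{\rm snr}\right).\nonumber
\end{align}
The pre-log is that of \cite{GJ}, and the array gain has disappeared. No code can retain both.

{\bf Example 3:} For Rayleigh direct links, $\sigma$ has mean $1$ and variance $1/\rho$, so $\Delta_+\le1/(2\sqrt\rho)$. By (\ref{eq:wishart}) below, $\Delta_-\le-\ln(1-1/\rho)$. Theorem \ref{th:fixed} thus determines the limiting capacity within $5/96+O(\rho^{-1/2})$ nats, uniformly in the SNR.

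\section{Conclusion}\label{sec:concl}
We determined the capacity of dense Poisson networks with global CSI, up to a vanishing additive error, for receive arrays growing at any noncritical polynomial rate. Interference costs $\ln\ln\Lambda+1$ nats per stream below the critical exponent and nothing above it. For fixed arrays and constant-gain direct links, we found the limiting capacity exactly at low and high SNR.

Three quantities remain undetermined: the constant term at $\beta=\beta^\star$, the last $0.08$ bit at intermediate SNR, and the exact fixed-array limit when the direct gain fades. The matching scheme also needs global instantaneous CSI and very long delays. It would be useful to know how much of the capacity survives when these are limited.

\appendices

\section{Proof of Lemma \ref{lem:match}}\label{app:match}
Partition a compact set of states into finitely many small cells, and let its complement be one further cell. Fix $\delta>0$. The nodes agree on a list of $\lfloor(1-\delta)n\rfloor$ tuples of $m$ cells. The frequency of each tuple in the list tends to its probability under the given joint law.

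Divide time into $m$ phases of $n$ slots. In phase $i$, assign each slot to the first entry not yet served in this phase whose $i$th cell contains the current state. This rule is causal. By the assumption on the marginals and the law of large numbers, all entries are served in all phases with probability tending to one. The transmitters are silent in unassigned slots and on entries that contain the unbounded cell.

The entries with a given tuple of bounded cells form a memoryless channel whose letters consist of $m$ slots. Independent Gaussian codebooks achieve its mutual informations when interference is treated as noise. These are uniformly continuous in the states on the compact set. Let the cells shrink, let the compact set grow, and let $\delta\to0$.

\section{Proof of Theorem \ref{th:lower}}\label{app:lower}
Let $B$ be an $a\times b$ matrix of independent $\CN(0,1)$ entries, with $a>b$. Then $\det B^*B$ is a product of Gamma variables $X$ with shapes $a,\ldots,a-b+1$. Since $\E\ln X\ge-\ln\E[1/X]$,
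\begin{align}
\E\ln\det B^*B\ge b\ln(a-b).\label{eq:wishart}
\end{align}

Apply Lemma \ref{lem:match} with cross matrices that are equal in the $m$ slots and direct matrices that are independent. Take $Q=\Id-\frac{1-p}m\mathbf 1\mathbf 1^T$, so that $\det Q=p$ and $\mathbf 1^TQ\mathbf 1=pm$. Receiver $k$ adds its $m$ outputs and divides by $\sqrt m$. It projects the result on a subspace of dimension $N-qM$ orthogonal to the channels of its $q$ nearest interferers, chosen as a function of those channels.

The receiver obtains $\sqrt{g_{kk}/m}\,Bx_k$ plus Gaussian noise of covariance $K$. Here $B$ is a standard Gaussian $(N-qM)\times mM$ matrix independent of $K$. Given the positions,
\begin{align}
\E K=(1+pY)\Id,\qquad Y=\SNR\sum_{i>q}d_{(i)}^{-\alpha},\nonumber
\end{align}
where $d_{(i)}$ is the distance to the $i$th nearest interferer. Gaussian mutual information is convex in the noise covariance. So the rate per antenna is at least
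\begin{align}
\frac1{mM}\E\ln\det\frac{g_{kk}B^*B(Q\otimes\Id)}{m(1+pY)}\ge\ln\frac{s_k(1-\frac{m+q}\rho)}{m(1+pY)}+\frac{\ln p}m.\nonumber
\end{align}
In the infinite PPP, $\pi\lambda d_{(i)}^2$ is Gamma with shape $i$, and restriction to $\mathcal A$ only increases $d_{(i)}$. Hence
\begin{align}
\E Y\le\SNR\,(\pi\lambda)^{\frac\alpha2}\sum_{i>q}\frac{\Gamma(i-\alpha/2)}{\Gamma(i)}\le C\lambda^{\frac\alpha2}q^{1-\frac\alpha2}.\nonumber
\end{align}
Jensen's inequality gives (\ref{eq:low1}).

For (\ref{eq:low2}), take $p=q=0$. Then $K=\Id$, and $Q$ is a projection of rank $m-1$. Apply (\ref{eq:wishart}) to the restriction of $B$ to the range of $Q\otimes\Id$.

\section{Proof of Lemma \ref{lem:ring}}\label{app:ring}
It suffices to consider one slot. Put $b_{kj}=Mg_{kj}$. Within a ring these weights differ by a factor of at most $2^\alpha$, so $b_{kj}\le2^\alpha\gamma/\mu$.

Suppose that transmitter $j$ is farther than $2r+R_{\rm d}$ from the boundary of $\mathcal A$. By Slivnyak's theorem and the displacement theorem, the other receivers in its ring form a PPP of density $\lambda$. Both $\Omega_j(t)$ and $\Omega_j'(t)$ have the form $\sum_kb_{kj}F_k^*F_k/N'$. The $F_k$ are independent standard Gaussian $N'\times M$ matrices, with $N'=M$ and $N'=N$, respectively. We have $\E[F_k^*F_k/N']=\Id$ and $\E\|F_k^*F_k/N'\|_F^2\le2M$. By Campbell's theorem, each sum has mean $(1-2\epsilon)\gamma\Id$ and mean squared Frobenius deviation at most $2^{\alpha+1}M\gamma^2/\mu$. Since $\|\cdot\|_1\le\sqrt M\|\cdot\|_F$, we get $\E\omega_j\le4\epsilon+C\mu^{-1/2}$. The remaining transmitters form a vanishing fraction and satisfy $\E\omega_j\le4$.

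Adding interferers can only increase $\xi_k$, so for the second claim we may use the infinite PPP. Let $a=\sum_{j\in\mathcal B_k}b_{kj}$. Bernstein's inequality for Poisson sums gives
\begin{align}
\mathbb P\left[a>(1-\tfrac32\epsilon)\gamma\right]\le e^{-c\epsilon^2\mu}.\nonumber
\end{align}
Condition on positions outside this event. For a unit vector $e$, the form $e^*A_k(t)e$ is a weighted sum of independent unit exponentials. The weights add up to $a$ and are at most $2^\alpha\gamma/(\mu M)$. Hence
\begin{align}
\mathbb P\left[|e^*A_k(t)e-a|>\epsilon\gamma/4\right]\le2e^{-c\epsilon^2\mu M}.\nonumber
\end{align}
The unit sphere of $\mathbb C^N$ has a $\frac14$-net of at most $9^{2N}$ points, and $\|A_k(t)-a\Id\|$ is at most twice the largest deviation on the net. If $\epsilon^2\mu\ge C\rho$ with $C$ large, a union bound shows that the slot is bad with probability at most $3e^{-c\epsilon^2\mu}$. Finally, $\E(\tr A_k(t))^2\le CN^2\gamma^2$, and the Cauchy--Schwarz inequality gives the claim.

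\section{Proof of Lemma \ref{lem:one}}\label{app:one}
We omit the index $k$ from $U_k$, $\Xi_k$, $\xi_k$, and $G_{kj}$. Give the receiver all codewords outside $\mathcal B_k\cup\{k\}$. It is left with $y=G_{kk}x_k+\zeta$, where $\zeta=S+z$ and $S=\sum_{j\in\mathcal B_k}G_jx_j$. Give it also
\begin{align}
o_k=\sqrt{\gamma_1}x_k+w_k,\qquad o=(o_j)_{j\in\mathcal B_k},\quad o_j=\sqrt{\epsilon\gamma}x_j+w_j,\nonumber
\end{align}
with fresh standard Gaussian noises. Let the subscript $\perp$ denote the component orthogonal to the range of $U$. The pair $(y_\perp,o)=(\zeta_\perp,o)$ is independent of $(x_k,o_k)$. Hence
\begin{align}
I(x_k;y_k)\le i_k(\gamma_1)+h(U^*y\mid\zeta_\perp,o,o_k)-h(U^*\zeta\mid\zeta_\perp,o).\label{eq:split}
\end{align}
Estimate $x_k$ by $o_k/\sqrt{\gamma_1}$ and $x_j$ by $o_j/\sqrt{\epsilon\gamma}$. The resulting estimate of $U^*y$ has mean square error $Dv_k$. So the first entropy in (\ref{eq:split}) is at most $D\ln(\pi ev_k)$.

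To bound the second entropy, let $\zeta'=\zeta+z'$ with an independent $z'\sim\CN(0,\Xi)$. Then
\begin{align}
h(\zeta'\mid o)-h(\zeta\mid o)=I(z';\zeta'\mid o)\le I(z';z+z')\le D\xi,\nonumber
\end{align}
and $h(\zeta'_\perp\mid o)\ge h(\zeta_\perp\mid o)$. Consequently,
\begin{align}
h(U^*\zeta\mid\zeta_\perp,o)\ge h(U^*\zeta'\mid\zeta'_\perp,o)-D\xi.\label{eq:pad}
\end{align}

The noise in $\zeta'$ has covariance $K=\Id+\Xi$. By (\ref{eq:dom}), we can generate $\zeta'$ by adding an independent Gaussian vector to
\begin{align}
\sum_{j\in\mathcal B_k}G_j\left(x_j+\frac{w_j'}{\sqrt{(1-\epsilon)\gamma}}\right),\nonumber
\end{align}
where the $w_j'$ are independent standard Gaussian vectors. Thus $(\zeta',o)$ is a degraded version of separate observations of each $x_j$, at total SNR $(1-\epsilon)\gamma+\epsilon\gamma=\gamma$. The MMSE matrix of $S$ given $(\zeta',o)$ is therefore at least
\begin{align}
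\Gamma=\sum_{j\in\mathcal B_k}G_j\mathcal E_j(\gamma)G_j^*.\nonumber
\end{align}
The noise $z+z'=\zeta'-S$ has the same MMSE matrix.

Up to sign, the score of $\zeta'$ given $o$ is $K^{-1}\E[z+z'\mid\zeta',o]$. Its covariance, the Fisher information matrix $J$, therefore satisfies
\begin{align}
J\preceq K^{-1}-K^{-1}\Gamma K^{-1}.\nonumber
\end{align}
In a slot that is not bad, the diagonal block obeys $J(t,t)\preceq\Id-\Gamma(t,t)$. In a bad slot, $J(t,t)\preceq\Id\preceq\Id-\Gamma(t,t)+\Xi(t)$, because $\Gamma\preceq A_k/\gamma$. Since $U$ is block diagonal,
\begin{align}
\eta:=\frac{\tr U^*JU}D\le1-\frac{\tr U^*\Gamma U}D+\xi.\label{eq:eta}
\end{align}
Stam's inequality \cite{Stam} states that a vector in $\mathbb C^D$ whose Fisher information matrix has trace $D\eta$ has entropy at least $D\ln(\pi e/\eta)$. The score of $U^*\zeta'$ given $(\zeta'_\perp,o)$ is $U^*$ times the score above. Applying the inequality conditionally and then using Jensen's inequality, we get
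\begin{align}
h(U^*\zeta'\mid\zeta_\perp',o)\ge D\ln(\pi e/\eta).\nonumber
\end{align}
With (\ref{eq:split}) and (\ref{eq:pad}), this gives $I(x_k;y_k)\le i_k(\gamma_1)+D(\ln v_k+\ln\eta+\xi)$. The lemma follows from $\ln\eta\le L\eta-1-\ln L$ and (\ref{eq:eta}).

\section{Proof of Lemma \ref{lem:dec}}\label{app:dec}
For a law $\pi$ on the support of $x$, with covariance $\Sigma_\pi$ and entropy $H(\pi)$, put
\begin{align}
\Phi(\pi)=\tr\Sigma_\pi+\ln\det(\Id+\Sigma_\pi),\qquad\Psi(\pi)=\Phi(\pi)-\kappa H(\pi).\nonumber
\end{align}
Write the law of $x$ as a mixture of laws $\pi_u$ so as to minimize $\E\Psi(\pi_u)$. Since $\Psi$ is continuous on a compact simplex, Carath\'eodory's theorem shows that a finite mixture attains the minimum. Comparison with the trivial mixture gives $\kappa I(x;u)\le\Phi({\rm law}(x))\le2\E\|x\|^2$.

Now let $x$ follow one component $\pi_u$, center it, and call its covariance $\Sigma$. By minimality, $\Psi$ agrees with its lower convex envelope at $\pi_u$. So conditioning on any further variable $o$ lowers the mean of $\Phi$ by at most $\kappa I(x;o)$. By concavity, neither term of $\Phi$ increases in the mean. Since ${\rm Cov}(x\mid o)\preceq\E[xx^T\mid o]$, we obtain
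\begin{align}
\E\|\E[x\mid o]\|^2&\le\kappa I(x;o),\label{eq:r1}\\
\ln\det(\Id+\Sigma)-\E\ln\det(\Id+\E[xx^T\mid o])&\le\kappa I(x;o).\label{eq:r2}
\end{align}

Let $e$ be a top unit eigenvector of $\Sigma$. Given $x$, let $o=\pm1$ with probabilities $(1\pm\tau e^Tx)/2$. Then $\E[x\mid o]=\pm\tau\Sigma e$, and $I(x;o)=\frac12\tau^2\|\Sigma\|+O(\tau^4)$. Letting $\tau\to0$ in (\ref{eq:r1}) gives $\|\Sigma\|\le\kappa/2$.

For general $o$, let $b_i>0$ be the eigenvalues of $(\Id+\Sigma)^{-1/2}(\Id+\E[xx^T\mid o])(\Id+\Sigma)^{-1/2}$. Then $\E\sum_ib_i=D$, and (\ref{eq:r2}) reads $\E\sum_i(b_i-1-\ln b_i)\le\kappa I(x;o)$. The inequality $(b-1)^2\le2(1+b)(b-1-\ln b)$ and the Cauchy--Schwarz inequality give
\begin{align}
\E\sum_i|b_i-1|\le2\sqrt{D\kappa I(x;o)}.\nonumber
\end{align}
Multiplying by $\|\Id+\Sigma\|\le2\kappa$ proves (\ref{eq:reg}).

\section{Proof of Lemma \ref{lem:clt}}\label{app:clt}
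We use \cite[Theorem 3.1]{BB}. For square integrable random vectors $X$ and $Y$ in any finite dimension, it states that
\begin{align}
W_2^2(X,Y)\le4\sup\left\{\E\psi(X)-\E\psi(Y):\nabla\psi\text{ is 1-Lipschitz}\right\}.\nonumber
\end{align}
By mollification, we may take $\psi$ smooth with $\|\nabla^2\psi\|\le1$. Following Lindeberg, replace the summands by Gaussian vectors one at a time, conditioning on the others. It suffices to show that
\begin{align}
|\E\psi(a+z)-\E\psi(\tilde a+z)|\le C\kappa^2\delta^3D,\label{eq:step}
\end{align}
where $a=Gx$ has covariance $\Gamma$, $x$ is $\kappa$-regular, $\delta=\|G\|$, and $\tilde a\sim\mathcal N(0,\Gamma)$. Note that $\tr\Gamma\le\kappa\delta^2D$ and $\|\Gamma\|_F\le\kappa\delta^2\sqrt D$.

Let $\varphi(y)=\E\tr(\Gamma\nabla^2\psi(y+z))$. Gaussian integration by parts gives $\nabla\varphi(y)=2\E[\nabla^2\psi(y+z)\Gamma z]$. So $\varphi$ is $\sqrt2\|\Gamma\|_F$-Lipschitz. For $0\le\tau\le1$, both $\E\varphi(\tau a)$ and $\E\varphi(\tau\tilde a)$ are therefore within $\sqrt2\kappa^{3/2}\delta^3D$ of $\varphi(0)$.

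The heat equation and Taylor's formula give, respectively,
\begin{align}
\E\psi(\tilde a+z)-\E\psi(z)&=\frac12\int_0^1\E\varphi(\sqrt\tau\tilde a)\,\dd\tau,\nonumber\\
\E\psi(a+z)-\E\psi(z)&=\int_0^1(1-\tau)\,\E\left[a^T\nabla^2\psi(\tau a+z)a\right]\dd\tau.\nonumber
\end{align}
Put $o=\tau a+z$. Then $I(x;o)\le\tr\Gamma\le\kappa\delta^2D$, so (\ref{eq:reg}) yields
\begin{align}
\left|\E[a^T\nabla^2\psi(o)a]-\E\varphi(\tau a)\right|=\left|\E\tr\left(G^T\nabla^2\psi(o)G\,(\E[xx^T\mid o]-\Sigma)\right)\right|\le4\kappa^2\delta^3D.\nonumber
\end{align}
Thus both differences equal $\frac12\varphi(0)$ up to $C\kappa^2\delta^3D$, which proves (\ref{eq:step}).

\section{Proof of Lemma \ref{lem:scalar}}\label{app:scalar}
Put $\theta=\frac m{m+1}$, $x=\frac{s(1-\theta)}{\theta^2}$, $a=\frac x{1+x}$, and $b=\ln(1+x)-2a$. Then $f_m(s)=\theta\ln(1+x)$, and
\begin{align}
\frac{\dd f_m}{\dd\theta}=b-ma=a\left[\left(1+\tfrac1x\right)\ln(1+x)-m-2\right].\label{eq:der}
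\end{align}

(i) Let $m$ attain $\overline F$, and set $\nu_0=a\theta$. A direct maximization gives
\begin{align}
\max_{p\ge0}\left[\ln(1+sp\tau)-\nu_0p\right]=\phi\big((1+x)m\tau\big),\nonumber
\end{align}
where $\phi(y)=\ln y-1+1/y$ for $y\ge1$ and $\phi(y)=0$ for $0\le y\le1$. The function $\phi$ is convex on $[0,2]$ and concave on $[2,\infty)$. The intercept $\phi(y)-y\phi'(y)$ of its tangent vanishes on $[0,1]$, decreases on $[1,2]$, and increases afterwards. At $y=1+x$, the intercept is $b$ and $\phi(y)=a+b$. If $b\ge0$, then $1+x>2$ and this tangent lies above $\phi$ on $[0,\infty)$. That is,
\begin{align}
\phi\big((1+x)m\tau\big)\le b+ma\tau.\label{eq:tan}
\end{align}

Suppose that $b\ge ma$. Take $\nu_1=ma$ and $\nu_2=b-ma$, so that (\ref{eq:tan}) is the required inequality. By (\ref{eq:der}), either $\nu_2=0$ or $m=\rho$. Hence $\nu_0+\nu_1+\frac\rho{\rho+1}\nu_2=a\theta+ma+\theta(b-ma)=\theta(2a+b)=\overline F$.

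Suppose that $b<ma$. Then $m=1$ by (\ref{eq:der}). Take $\nu_1=(a+b)/2$ and $\nu_2=0$, so that $\nu_0+\nu_1=\overline F$. If $b\ge0$, then $b+a\tau\le\nu_1(1+\tau)$ for $\tau\le1$, and (\ref{eq:tan}) applies. If $b<0$, all intercepts on $[0,1+x]$ are nonpositive, so $\phi(y)/y$ is nondecreasing there. Then $\phi((1+x)\tau)\le(a+b)\tau\le\nu_1(1+\tau)$.

(ii) The bracket in (\ref{eq:der}) decreases in $m$. It is negative at $m=1$ if $x=2s\le15.8$. It is positive at $m=\rho$ if $s\ge\rho e^{\rho+2}$, since then $x\ge e^{\rho+2}$. This proves the two equalities.

For the gap, let $y=\ln x$, and let primes denote derivatives in $\theta$. Since $\ln(1+e^y)$ is convex in $y$ with slope $a\le1$,
\begin{align}
f_m''\ge a(2y'+\theta y'')\ge-\left[\frac2{1-\theta}+\frac2\theta+\frac\theta{(1-\theta)^2}\right]=-(m+1)\left(m+2+\frac2m\right).\nonumber
\end{align}
The right side decreases in $m\geq1$. Between consecutive integers $m=i$ and $m=i+1$, $\theta$ changes by $1/((i+1)(i+2))$. On this interval, $f_m$ therefore exceeds its chord by at most
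\begin{align}
\frac{i+3+\frac2{i+1}}{8(i+1)^2(i+2)}\le\frac5{96}.\nonumber
\end{align}
The chord is at most $\underline F$, which completes the proof.

\end{document}
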